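\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{The Regular Pentagonal Prism is the Isoperimetric Heptahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cube has the least surface area among convex polyhedra of its volume with six faces. For seven faces the expected answer has long been a pentagonal prism, supported by an argument of Lindel\"of that he himself called tentative. We give a proof. We also show that Steiner's 1842 conjecture on combinatorial $n$-gonal prisms is true exactly when $n\le5$.
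\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1869, Lindel\"of \cite{lindelof} showed that a convex polyhedron minimizing $S^3/V^2$ for its number of faces is circumscribed about a sphere. Here $S$ is surface area and $V$ is volume. The minimizers with $4$, $6$, and $12$ faces are regular, by an inequality of Goldberg \cite{goldberg} and Fejes T\'oth \cite{toth48}. The minimizer with $5$ faces is a triangular prism, by work of Sucksdorff (see \cite{gmw}).

For seven faces, Goldberg named the regular pentagonal prism, and on his authority the case is sometimes listed as known \cite{bmp}. As Ghang, Martin, and Waruhiu \cite[\S2]{gmw} point out, however, the claim rests on an argument that Lindel\"of described as ``only tentative.'' We know of no later proof. The Goldberg--Fejes T\'oth inequality gives only $S^3/V^2>192.28$. Let $R_n$ denote the right regular $n$-gonal prism circumscribed about the unit sphere.

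\begin{mainthm}
Every convex polyhedron with at most seven faces satisfies
\[
S^3/V^2\ge 270\tan(\pi/5)=196.166\ldots,
\]
with equality if and only if it is similar to $R_5$.
\end{mainthm}

Steiner \cite{steiner} proved that $R_n$ is best among $n$-gonal prisms whose bases are translates of each other (see \cite[\S6.5]{halessong}). He conjectured that it remains best in its whole combinatorial type (see \cite[p.~209]{florian}). The results above on five and six faces confirm this for $n=3,4$, while Steinitz \cite{steinitz} showed that it fails for large $n$. Corollary~\ref{cor:steiner} decides every $n$. To our knowledge the cases $n=5,6,7$ are new.

\subsection*{Methods}
As in the work of Fejes T\'oth and Florian \cite{tothfigures,florian}, we cut each face into right triangles about its point of tangency and compare their areas with their solid angles. Lemma~\ref{lem:edge} turns this comparison into a bound for each edge. It excludes two triangular faces at once (Proposition~\ref{prop:two}). A single triangular face pushes the three adjoining edges away from the center, and the resulting cost excludes that case too (Proposition~\ref{prop:one}).

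For prisms, an estimate that treats the edges separately is not sharp. We instead assign an excess to each corner, subtracting linear functions of angles whose sums are known, in the manner of Rivin's angle structures \cite{rivin}. The obstacle is that a corner can have negative excess when a perpendicular from a point of tangency misses its edge. Proposition~\ref{prop:prism} pays for this at the other end of the same edge.

The numerical input is eleven values of one elementary function and some short arithmetic, all of which can be checked on a calculator.

\section{Definitions}

\begin{definition}[Circumscribed Heptahedron]
A \emph{circumscribed heptahedron} is a bounded set
\[
Q=\{x\in\mathbf R^3: x\cdot N_i\le1,\ i=1,\dots,7\},
\]
where the $N_i$ are distinct unit vectors. The $i$th face touches the unit sphere at its interior point $N_i$.
\end{definition}

\begin{remark}
Such a polyhedron has $V=S/3$, so $S^3/V^2=9S$. The area of $R_5$ is
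\[
S_*=30\tan(\pi/5)=21.7962\ldots.
\]
\end{remark}

\begin{definition}[Corners and Edges]
Triangulate the faces of the convex hull of the $N_i$ by diagonals. Each triangle $N_iN_jN_k$ determines a \emph{corner} of $Q$, located where the three face planes meet. Each side $N_iN_j$ determines an \emph{edge} of $Q$, which joins two corners along the line common to two face planes.
\end{definition}

\begin{remark}
A diagonal gives an edge of length zero. With this convention $Q$ always has $10$ corners and $15$ edges, three at each corner. We count the sides of a face, and name the combinatorial type of $Q$, accordingly.
\end{remark}

\begin{definition}[Flag]
A \emph{flag} is an edge together with one of its two corners. Suppose they correspond to $N_iN_j$ and $N_iN_jN_k$. By symmetry, the perpendiculars from $N_i$ and $N_j$ to the line of the edge have the same foot and the same length $t$. Orient the line so that $x\cdot N_k$ increases, and let $b$ be the signed distance from the foot to the corner. The flag has \emph{height} $t$, \emph{angle} $\alpha=\arctan(b/t)$, and \emph{reach}
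\[
z=\sqrt{1+t^2+b^2}=\sqrt{1+t^2\sec^2\alpha}.
\]
The reach is the distance from the origin to the corner.
\end{definition}

\begin{remark}
Angles of flags can be negative. The angles of the two flags of an edge add up to the angle $\theta\ge0$ that the edge subtends at $N_i$. The angles of two flags at one corner add up to the exterior angle of their common face, which lies in $(0,\pi)$.
\end{remark}

\section{Geometry of Circumscribed Polyhedra}

This section expresses surface area as a sum over flags and finds the least that a flag can contribute (Lemmas~\ref{lem:reach} and~\ref{lem:edge}). We use one classical theorem.

\begin{proposition}[Lindel\"of \cite{lindelof}, Minkowski \cite{minkowski}]\label{prop:LM}
Among convex polyhedra with at most $f$ faces, $f\ge4$, the ratio $S^3/V^2$ attains its minimum. Every minimizer is circumscribed about a sphere that touches each face at its centroid.
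\end{proposition}

For a flag of height $t$, angle $\alpha$, and reach $z$, put
\[
\chi=\int_0^\alpha\frac{d\varphi}{\sqrt{1+t^2\sec^2\varphi}}=\arctan\frac{\tan\alpha}{z}.
\]

\begin{proposition}\label{prop:sums}
In a circumscribed heptahedron:
\begin{enumerate}
\item $S$ is the sum of $t^2\tan\alpha$ over all flags;
\item the angles $\theta$ sum to $2\pi$ around each face, and to $7\pi$ over all edges;
\item the values $\chi$ sum to $\pi/2$ at each corner, and to $5\pi$ over all flags.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut each face into triangles with apex at its point of tangency. An edge is the base of two of them, of total area $t$ times its length. This gives (1) and (2).

For (3), let $a=1+t^2$. Choose coordinates with $N_i,N_j=(1,\pm t,0)/\sqrt a$ and with the third coordinate of $N_k$ positive. The corner is $v=(\sqrt a,0,b)$, and the plane triangle $N_iN_jN_k$ has circumcenter $v/z^2$. The side $N_iN_j$ has half-length $t/\sqrt a$. The signed distance from it to the circumcenter, positive toward $N_k$, is $b/(z\sqrt a)$. Hence $\chi$ is the signed angle between this side and a circumradius at its end. In any triangle these three angles sum to $\pi/2$.
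\end{proof}

\begin{proposition}[Corner Formulas]\label{prop:corner}
Let the flags at a corner have heights $t,t',t''$ and angles $\beta,\gamma,\alpha$, respectively. Put
\begin{gather*}
A=\beta+\gamma,\qquad c=\cos A,\qquad s=\sin A,\\
p=tt',\qquad d=(t-t')^2,\qquad \Delta=1+2pc+p^2.
\end{gather*}
Then
\[
\tan\alpha=\frac{p+c}{s},\qquad (t'')^2=\frac{d+2p(1-c)}{\Delta},\qquad
t\tan\beta=\frac{t'-tc}{s},\qquad t'\tan\gamma=\frac{t-t'c}{s}.
\]
\end{proposition}

\begin{proof}
Let $r=\sqrt{z^2-1}$, so that $t=r\cos\beta$, $t'=r\cos\gamma$, and $t''=r\cos\alpha$. The last two formulas follow from $A=\beta+\gamma$, as does $r^2s^2=d+2p(1-c)$. By Proposition~\ref{prop:sums}(3),
\[
\tan\alpha(\tan\beta+\tan\gamma)+\tan\beta\tan\gamma=1+r^2.
\]
Multiplying by $\cos\beta\cos\gamma$ gives the first formula. Then $\cos^2\alpha=s^2/\Delta$, which gives the second.
\end{proof}

\begin{remark}
Any three linearly independent unit normals define a corner with three flags, and the identities at a corner still hold. All values $t,t'>0$ and $0<A<\pi$ occur in this way.
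\end{remark}

Now fix a constant $M>2$ and let
\[
W(z)=z^2-1+\frac Mz.
\]
This function is convex. Its minimum is $3m^2-1$, at $m=(M/2)^{1/3}$. For a flag and a real number $\lambda$, let
\begin{equation}\label{eq:H}
H_\lambda=\int_0^\alpha\Bigl(W\bigl(\sqrt{1+t^2\sec^2\varphi}\,\bigr)-\lambda\Bigr)d\varphi
=t^2\tan\alpha+M\chi-\lambda\alpha.
\end{equation}
For an edge $e$, let $I(e)$ be the sum of $H_0$ over its two flags. This is the integral of $W$ over the angle that $e$ subtends. By Proposition~\ref{prop:sums},
\begin{equation}\label{eq:S}
S=\sum_e I(e)-5\pi M.
\end{equation}
Finally, let $h_\lambda(z)\le0$ be the infimum of $H_\lambda$ over all $(t,\alpha)$ with reach $z$ and $\alpha\ge0$.

\begin{lemma}\label{lem:reach}
Suppose that the equation $2a^2-(1+z^2+\lambda)a+Mz=0$ has real roots, and that the smaller root $a$ lies in $(1,z^2)$. Then $h_\lambda(z)$ is the lesser of $0$ and the value of \eqref{eq:H} at
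\[
t^2=a-1,\qquad \tan\alpha=\sqrt{\frac{z^2-a}{a-1}}.
\]
\end{lemma}

\begin{proof}
Fix $z$. As $\alpha$ increases from $0$ to $\pi/2$, the quantity $a=1+t^2$ decreases from $z^2$ to $1$, and
\[
\frac{dH_\lambda}{d\alpha}=2a+\frac{Mz}{a}-(1+z^2+\lambda).
\]
This is negative exactly between the two roots.
\end{proof}

For $m<\zeta<M/2$, write $\eta(\zeta)=h_\lambda(\zeta)$ with $\lambda=W(\zeta)$. The roots in Lemma~\ref{lem:reach} are then $\zeta^2$ and $a=M/(2\zeta)$.

\begin{lemma}\label{lem:edge}
Let $m<\zeta<M/2$ and $\lambda=W(\zeta)$. For every $t>0$,
\begin{equation}\label{eq:negpart}
\int_0^{\pi/2}\min\Bigl(0,\ W\bigl(\sqrt{1+t^2\sec^2\varphi}\,\bigr)-\lambda\Bigr)d\varphi\ge\eta(\zeta).
\end{equation}
Consequently:
\begin{enumerate}
\item a flag of nonnegative angle has $H_\lambda\ge\eta(\zeta)$;
\item every edge has $I(e)\ge\lambda\theta+2\eta(\zeta)$;
\item an edge with a flag of negative angle has $I(e)\ge\lambda\theta+\eta(\zeta)$.
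\end{enumerate}
\end{lemma}

\begin{proof}
The function $W-\lambda$ is negative exactly on an interval $(\zeta',\zeta)$. If $\sqrt{1+t^2}\ge\zeta$, the integral vanishes. If $\zeta'\le\sqrt{1+t^2}<\zeta$, it equals $H_\lambda$ for a flag of reach $\zeta$. If $\sqrt{1+t^2}<\zeta'$, substitute $r=t\sec\varphi$. The range of $r$ that contributes does not depend on $t$, while $d\varphi=t\,dr/(r\sqrt{r^2-t^2})$ increases with $t$. Raising $t$ until $\sqrt{1+t^2}=\zeta'$ therefore lowers the integral. This proves \eqref{eq:negpart}.

Statements (1)--(3) follow. For (3), note that such an edge lies entirely on one side of the foot.
\end{proof}

\section{Heptahedra with Triangular Faces}

Propositions~\ref{prop:two} and~\ref{prop:one} show that a minimizer has no triangular face. The first step is to list the possible types.

\begin{lemma}\label{lem:types}
A circumscribed heptahedron has the type of a pentagonal prism, has the type of a cube with one vertex truncated, or has two triangular faces with no common edge.
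\end{lemma}

\begin{proof}
Consider the dual triangulation. Its seven degrees sum to $30$, and no two vertices of degree $3$ are adjacent.

Suppose no vertex has degree $3$. A vertex of degree $6$ would leave a hexagon triangulated by diagonals, and an ear would give a vertex of degree $3$. So some vertex has degree $5$, and it leaves a triangulated pentagon with one interior vertex. A diagonal of that pentagon would again produce an ear. Hence the triangulation is the pentagonal bipyramid, which is dual to the prism.

Suppose exactly one vertex has degree $3$, and delete it. If the resulting triangulation had a vertex of degree $5$, it would have two nonadjacent vertices of degree $3$, one of which had degree $3$ before the deletion. So it is the octahedron, and the heptahedron is a truncated cube.
\end{proof}

For the rest of this section $M=5.75$, so that $m<1.422$ and $W>5.065$. Lemma~\ref{lem:reach} gives the following values, to within $10^{-5}$.
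\[
\begin{array}{c|cccccc}
\zeta&1.57&1.61&1.635&1.7&1.825&1.9\\\hline
W(\zeta)&5.12732&5.16353&5.19004&5.27235&5.48131&5.63632\\
-\eta(\zeta)&0.03612&0.06354&0.08509&0.15753&0.36503&0.53285
\end{array}
\]
We also use $M=5.1$ once, for which $W(1.72)=4.92352$ and $\eta(1.72)=-0.28458$.

\begin{lemma}\label{lem:triangle}
Let $I$ be the sum of $I(e)$ over the edges of a triangular face of area $F$. Then $I>32.249$. If $I<32.6$, then every exterior angle $A$ of the face satisfies
\[
A>\frac{32.967-I}{0.364},\qquad\text{and}\qquad \frac{32.952-I}{0.255}<F<7.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}(2), $I\ge2\pi W(1.825)+6\eta(1.825)>32.249$. If one of the six flags had negative angle, Lemma~\ref{lem:edge}(3) would replace the $6$ by $5$ and give $I>32.6$. So we may assume that all six angles are nonnegative.

Apply Lemma~\ref{lem:edge}(1) with $\zeta=1.7$ to the two flags that make up $A$, and with $\zeta=1.9$ to the other four:
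\[
I\ge W(1.7)A+W(1.9)(2\pi-A)+2\eta(1.7)+4\eta(1.9)>32.967-0.364A.
\]

Next, $I=2F+5.75J$, where $J$ is the sum of $\chi$ over the six flags. Lemma~\ref{lem:edge}(2) with $M=5.1$ and $\zeta=1.72$ gives $2F+5.1J>29.2277$. Eliminating $J$ yields $I>32.952-0.255F$.

Finally, $W(\sqrt{1+r^2})$ is convex in $r^2$, and the angular mean of $r^2=t^2\sec^2\varphi$ around the face is $F/\pi$. Jensen's inequality gives $I\ge2\pi W(\sqrt{1+F/\pi})$, which exceeds $34$ if $F\ge7$.
\end{proof}

\begin{proposition}\label{prop:two}
If a circumscribed heptahedron has two triangular faces with no common edge, then $S>S_*$.
\end{proposition}

\begin{proof}
The other nine edges subtend a total angle of $3\pi$. By \eqref{eq:S} and Lemma~\ref{lem:triangle},
\[
S>2(32.249)+3\pi(5.065)-5\pi(5.75)>21.9.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:one}
Suppose a circumscribed heptahedron has the type of a cube with one vertex truncated, and its triangular face touches the sphere at its centroid. Then $S>S_*$.
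\end{proposition}

\begin{proof}
Suppose $S\le S_*$, and let $I$ and $F$ be as in Lemma~\ref{lem:triangle}. Call the three edges that lead away from the triangle \emph{spokes}, and let $\Theta\ge0$ be the total angle that they subtend. Apply Proposition~\ref{prop:sums}(2) to the three pentagons and then to the three quadrilaterals. The six edges between a pentagon and a quadrilateral subtend $4\pi-2\Theta$ in all, and the three edges between quadrilaterals subtend $\pi+\Theta$.

Suppose that $W\ge L$ along the spokes. By \eqref{eq:S} and Lemma~\ref{lem:edge}(2),
\[
S\ge I+L\Theta+W(\zeta)(4\pi-2\Theta)+12\eta(\zeta)+W(\tilde\zeta)(\pi+\Theta)+6\eta(\tilde\zeta)-5\pi M.
\]
The choices $(\zeta,\tilde\zeta)=(1.57,1.635)$ and $(1.61,1.61)$ give
\begin{align*}
S&\ge I+(L-5.065)\Theta-10.529,\\
S&\ge I+(L-5.164)\Theta-10.357.
\end{align*}
For $5.065\le L\le5.164$, a convex combination of these eliminates $\Theta$. Since $S<21.797$,
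\begin{equation}\label{eq:boot}
I<32.326-1.73\,(L-5.065).
\end{equation}
The value $L=5.065$ is always allowed, so $I<32.326$.

An upper bound on $I$ in turn improves $L$. Lemma~\ref{lem:triangle} gives lower bounds $A_0$ for the exterior angles and $F_0$ for the area. Those used below have $A_0>\pi/2$ and $F_0<2.7$. The three exterior angles sum to $2\pi$, so each lies in $[A_0,2\pi-2A_0]\subset(\pi/2,\pi)$.

The distances from the centroid to the sides are one third of the altitudes. At a corner of the triangle with exterior angle $A$, the two heights therefore have product $p=\frac29F\sin A$. By Proposition~\ref{prop:corner}, the height $t''$ of the spoke satisfies
\[
(t'')^2\ge G(p,A):=\frac{2(1-\cos A)}{p+1/p+2\cos A}.
\]
Let $p_0=\frac29F_0\sin A$. Since $F<7$, we have $p_0\le p\le1/p_0$, and so $G(p,A)\ge G(p_0,A)$. Along $p=p_0$, the logarithmic derivative in $A$ of $G/(1+G)=2p_0(1-\cos A)/(1+p_0)^2$ is
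\[
\cot\frac A2+\frac{1-p_0}{1+p_0}\cot A,
\]
which decreases on $(\pi/2,\pi)$. Hence $G(p_0,A)$ is least at $A=A_0$ or at $A=2\pi-2A_0$. These two values give a lower bound for $(t'')^2$. Since $W$ increases beyond $m$, they also give a new $L$, and then \eqref{eq:boot} gives a new bound on $I$.

Four rounds of this process run as follows.
\[
\begin{array}{c|cc|cc|c}
I<&A_0&F_0&(t'')^2>&L&\text{new } I<\\\hline
32.326&1.76&2.45&1.16&5.072&32.314\\
32.314&1.79&2.50&1.24&5.081&32.299\\
32.299&1.83&2.56&1.35&5.100&32.266\\
32.266&1.92&2.69&1.60&5.164&32.155
\end{array}
\]
The last entry contradicts $I>32.249$.
\end{proof}

\section{The Regular Pentagonal Prism is Isoperimetric}

It remains to treat heptahedra of the type of $R_5$, where the estimate must be sharp. Lemma~\ref{lem:corner} handles a corner whose three angles are nonnegative, and Proposition~\ref{prop:prism} handles the rest. Theorem~\ref{thm:main} and its consequence for Steiner's conjecture follow.

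From now on $M=5.5$, so that $W>4.888$. Set
\[
\tau_0=\tan\frac\pi5,\qquad \lambda_1=5+\tau_0^2=5.527864\ldots,\qquad \lambda_2=4+2\tau_0^2=5.055728\ldots.
\]
Let $\zeta_1=1.9100\ldots$ and $\zeta_2=1.6499\ldots$ be the solutions of $W(\zeta_i)=\lambda_i$ greater than $m$. Abbreviate $H_i=H_{\lambda_i}$, $h_i=h_{\lambda_i}$, and $\eta_i=\eta(\zeta_i)$. Since $W(1)=5.5<\lambda_1$,
\begin{equation}\label{eq:below}
W\le\lambda_1\quad\text{on }[1,\zeta_1].
\end{equation}

\begin{definition}[Excess]
Each corner of a prism lies on one lateral edge and two base edges. Let $\alpha$ be the angle of the lateral flag. Let the base flags have angles $\beta,\gamma$ and heights $t,t'$. The \emph{excess} of the corner is
\[
D=C+H_1(\alpha)+H_2(\beta)+H_2(\gamma),
\]
where each flag is denoted by its angle, and
\[
C=\frac{\pi}{10}(3\lambda_1+4\lambda_2)-3\tau_0-\frac{\pi M}{2}=0.74409\ldots.
\]
\end{definition}

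The base edges subtend $4\pi$ in all, and so the lateral edges subtend $3\pi$. By \eqref{eq:S},
\begin{equation}\label{eq:total}
S-S_*=\sum_{\text{corners}}D.
\end{equation}

\begin{lemma}\label{lem:numbers}
We have $C+2\eta_2>0.49$. For every $z>1$, we have $C+h_1(z)+h_2(z)>0$. If $z\le1.75$, then even $C+h_1(z)+\eta_2>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reach}, to within $10^{-5}$,
\begin{align*}
\eta_1&=-0.62025,& h_1(1.75)&=-0.60961,\\
\eta_2&=-0.12416,& h_2(1.75)&=-0.11963.
\end{align*}
This gives the first claim. Recall from Lemma~\ref{lem:edge}(1) that $h_i(z)\ge\eta_i$.

Let $z\le1.75$. By \eqref{eq:below}, lengthening a flag at fixed height until its reach is $1.75$ does not increase $H_1$. Thus $h_1(z)\ge h_1(1.75)$, and $C+h_1(z)+\eta_2>0.01$.

Let $z\ge1.75$. Since $1.75>\zeta_2$, shortening a flag until its reach is $1.75$ or its angle is $0$ does not increase $H_2$. Thus $h_2(z)\ge h_2(1.75)$, and $C+\eta_1+h_2(z)>0.004$.
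\end{proof}

The next lemma is the sharp step.

\begin{lemma}\label{lem:corner}
If $\alpha,\beta,\gamma\ge0$, then $D\ge0$, with equality only if $t=t'=1$ and $\beta+\gamma=2\pi/5$.
\end{lemma}

\begin{proof}
Since $W-\lambda_1>-0.64$, we have $D\ge C+2\eta_2-0.64\,\alpha$, which is positive for $\alpha\le3/4$. So assume $\alpha>3/4$.

Use the notation of Proposition~\ref{prop:corner}, and put
\[
\tau=\tan\frac A2,\qquad q=\frac{p-1}{p+1},\qquad y=q\tau,\qquad \kappa=\frac1s\Bigl(\frac{p+c}{\Delta}-c\Bigr).
\]
Then $\Delta=(1+p)^2(1+y^2)/(1+\tau^2)$. The corner formulas give $\alpha=(\pi-A)/2+\arctan y$ and
\[
t^2\tan\beta+(t')^2\tan\gamma+(t'')^2\tan\alpha=2p\tau+\tau+\frac{y(1+\tau^2)}{1+y^2}+\kappa d.
\]
Also $2p\tau=2\tau+4y+4\tau q^2/(1-q)$. By \eqref{eq:H} and Proposition~\ref{prop:sums}(3), it follows that $D=D_0+\kappa d$, where
\[
D_0=g(\tau)+\frac{4\tau q^2}{1-q}+\frac{y(\tau^2-\tau_0^2)}{1+y^2}+\rho(y),
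\]
\[
g(\tau)=3\int_{\tau_0}^{\tau}\frac{u^2-\tau_0^2}{1+u^2}\,du,\qquad
\rho(y)=4y+\frac{(1+\tau_0^2)y}{1+y^2}-(5+\tau_0^2)\arctan y.
\]
Note that $\alpha$, $\kappa$, and $D_0$ depend only on $p$ and $A$.

First suppose $\kappa<0$. Since $\alpha>0$, we have $p+c>0$, and hence $c>0$. Say $t\ge t'$. The hypothesis $\beta\ge0$ means that $t'\ge tc$. Keeping $p$ and $A$ fixed, increase $t/t'$ until $t'=tc$. This does not decrease $d$, so it does not increase $D$. The resulting corner has $\beta=0$ and $\gamma=A$. If its reach is $z$, its excess is at least $C+h_1(z)+h_2(z)$. By Lemma~\ref{lem:numbers}, $D>0$.

Now suppose $\kappa\ge0$, so that $D\ge D_0$. We use two estimates. The first is
\[
g(\tau)\ge\frac{(\tau-\tau_0)^2(\tau+2\tau_0)}{1+\max(\tau,\tau_0)^2}.
\]
For the second, $\rho(0)=0$ and
\[
0\le\rho'(y)=\frac{4y^2}{1+y^2}-\frac{2(1+\tau_0^2)y^2}{(1+y^2)^2}\le2|y|.
\]
Hence $\rho(y)\ge0$ for $y\ge0$, and $\rho(y)\ge-y^2$ for $y<0$.

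Let $q\ge0$. If $\tau\ge\tau_0$, then $D_0\ge g(\tau)+4\tau q^2\ge0$. If $\tau<\tau_0$, then
\begin{align*}
D_0&\ge g(\tau)+4\tau q^2-\tau q(\tau_0^2-\tau^2)\\
&\ge g(\tau)-\frac{\tau(\tau_0^2-\tau^2)^2}{16}\ge(0.95-0.1)(\tau-\tau_0)^2>0.
\end{align*}

Let $q<0$. Then $A/2<\pi/2-3/4$, so $\tau<1.08$, and
\[
\frac{4\tau q^2}{1-q}+\rho(y)\ge2\tau q^2-\tau^2q^2\ge0.92\,\tau q^2.
\]
If $\tau\le\tau_0$, this shows that $D_0>0$. If $\tau_0<\tau<1.08$, then
\begin{align*}
D_0&\ge g(\tau)+0.92\,\tau q^2-\tau|q|(\tau^2-\tau_0^2)\\
&\ge g(\tau)-\frac{\tau(\tau^2-\tau_0^2)^2}{3.68}\ge(1-0.96)(\tau-\tau_0)^2>0.
\end{align*}

Thus $D\ge0$, and equality requires $q=0$ and $\tau=\tau_0$. In that case $p=1$, $A=2\pi/5$, and $\kappa=(\frac12-c)/s>0$, so equality also requires $d=0$.
\end{proof}

\begin{remark}
The hypothesis on the angles cannot be dropped. If $p=1$ and $A<\pi/3$, then $\kappa<0$, and $D\to-\infty$ as $d\to\infty$.
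\end{remark}

\begin{proposition}\label{prop:prism}
A circumscribed heptahedron of the type of a pentagonal prism has $S\ge S_*$, with equality only if it is congruent to $R_5$.
\end{proposition}

\begin{proof}
Let $i=1$ for a lateral edge and $i=2$ for a base edge. Call an edge \emph{remote} if it has a flag of negative angle and of reach greater than $\zeta_i$. The corner of that flag is the point of the edge nearest the origin. So both flags of a remote edge have reach greater than $\zeta_i$, and $W>\lambda_i$ along the edge. Its two terms $H_i$ therefore have a nonnegative sum.

Replace both terms by $0$ for every remote edge, and let $D'$ denote the modified excess of a corner. By \eqref{eq:total}, $S-S_*\ge\sum D'$.

Call a flag \emph{ordinary} if its angle is nonnegative and its edge is not remote. At a corner with three ordinary flags, $D'=D\ge0$ by Lemma~\ref{lem:corner}. We claim that $D'>0$ at every other corner. Let $z$ be the reach of its flags.

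If the lateral flag is not ordinary, its term in $D'$ is nonnegative. Indeed, either the term has been replaced by $0$, or $\alpha<0$ and $z\le\zeta_1$, in which case $H_1(\alpha)\ge0$ by \eqref{eq:below}. In particular the lateral term is always at least $h_1(z)$. There are three cases for the base flags.

\emph{Both are ordinary.} Then the lateral flag is not, and $D'\ge C+2\eta_2>0$.

\emph{One lies on a remote edge.} Then $z>\zeta_2$, so the other base flag either is ordinary or also lies on a remote edge. By Lemma~\ref{lem:numbers}, $D'\ge C+h_1(z)+h_2(z)>0$.

\emph{Neither lies on a remote edge, and one has negative angle, say $\gamma<0$.} Then $z\le\zeta_2$. Since $\beta+\gamma>0$, we have $\beta>|\gamma|$ and hence $t<t'$. The function $f=\max(0,W-\lambda_2)$ is nonincreasing on $[1,\zeta_2]$, so
\[
\int_0^{\beta}f\bigl(\sqrt{1+t^2\sec^2\varphi}\,\bigr)\,d\varphi
\ge\int_0^{|\gamma|}f\bigl(\sqrt{1+(t')^2\sec^2\varphi}\,\bigr)\,d\varphi\ge-H_2(\gamma).
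\]
By \eqref{eq:negpart}, $H_2(\beta)$ is at least the left side plus $\eta_2$. Thus $H_2(\beta)+H_2(\gamma)\ge\eta_2$. Since $z<1.75$, Lemma~\ref{lem:numbers} gives $D'\ge C+h_1(z)+\eta_2>0$.

This proves the claim, and so $S\ge S_*$. If equality holds, then all flags are ordinary and every corner has $D=0$. By Lemma~\ref{lem:corner}, every base edge has height $1$, which says that the five lateral normals are orthogonal to both base normals. The exterior angles of the bases are all $2\pi/5$. Hence the polyhedron is $R_5$.
\end{proof}

\begin{theorem}\label{thm:main}
Every convex polyhedron with at most seven faces satisfies
\[
S^3/V^2\ge 270\tan(\pi/5)=196.166\ldots,
\]
with equality if and only if it is similar to $R_5$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:LM} a minimizer exists. Let $Q$ be any minimizer, scaled and translated so that its faces touch the unit sphere at their centroids. It has exactly seven faces, since otherwise cutting off a vertex by a new tangent plane would lower $S^3/V^2=27V$. Comparison with $R_5$ gives $S\le S_*$. By Lemma~\ref{lem:types} and Propositions~\ref{prop:two} and~\ref{prop:one}, $Q$ has the type of a pentagonal prism. By Proposition~\ref{prop:prism}, it is congruent to $R_5$.
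\end{proof}

Theorem~\ref{thm:main} contains Steiner's conjecture for $n=5$. For every larger $n$, one can do better than $R_n$ by tilting the lateral faces up and down.

\begin{proposition}\label{prop:large}
For every $n\ge6$, some convex polyhedron combinatorially equivalent to $R_n$ has a smaller value of $S^3/V^2$.
\end{proposition}

\begin{proof}
Take directions $\varphi_k$ in cyclic order with gaps $\theta_k=\varphi_{k+1}-\varphi_k\in(0,\pi)$, and real numbers $u_k$, indexed modulo $n$. The polyhedron
\[
|x_3|\le1,\qquad x_1\cos\varphi_k+x_2\sin\varphi_k\le w_k:=\cosh u_k-x_3\sinh u_k
\]
is circumscribed about the unit sphere. If both sections $x_3=\pm1$ have $n$ sides of positive length, it is combinatorially equivalent to $R_n$. Its horizontal sections then have area
\[
\sum_k\frac{2w_kw_{k+1}-(w_k^2+w_{k+1}^2)\cos\theta_k}{2\sin\theta_k}.
\]
Put $X_k=\cosh(u_k-u_{k+1})$ and $Y_k=\cosh(u_k+u_{k+1})$. Integrating in $x_3$ and using $S=3V$ gives
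\begin{equation}\label{eq:tilt}
\frac S2=\sum_k\Bigl(3\tan\frac{\theta_k}{2}+(X_k-1)\frac{1-2\cos\theta_k}{\sin\theta_k}+2(Y_k-1)\frac{1-X_k\cos\theta_k}{\sin\theta_k}\Bigr).
\end{equation}
It suffices to make $S$ less than $6n\tan(\pi/n)$, the area of $R_n$.

For $n\ge7$, let every $\theta_k$ equal $\theta=2\pi/n$, and let $u_k=\varepsilon\cos k\omega$ with $\omega=2\pi\lfloor n/2\rfloor/n$. Then $\sum(u_k\pm u_{k+1})^2=2(1\pm\cos\omega)\sum u_k^2$, and so
\[
S=6n\tan\frac\pi n+\frac{2(3-4\cos\theta+\cos\omega)}{\sin\theta}\sum_k u_k^2+O(\varepsilon^4).
\]
The coefficient is negative, because $\cos\theta>0.62$ and $\cos\omega<-0.9$.

For $n=6$, let $e^{2u}=3/2$ and $\psi_k=(2k+1)\pi/6$, and take
\[
u_k=(-1)^k\Bigl(u+\varepsilon\cos\frac{k\pi}{3}\Bigr),\qquad \theta_k=\frac\pi3-\varepsilon\cos\psi_k.
\]
At $\varepsilon=0$ the sides of the bases have lengths $(2e^{\pm u}-e^{\mp u})/\sin(\pi/3)>0$, so the type is correct for small $\varepsilon$. We have
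\[
X_k=\tfrac{13}{12}+\tfrac{5\sqrt3}{12}\,\varepsilon\cos\psi_k+O(\varepsilon^2),\qquad
Y_k=1+\tfrac12\varepsilon^2\sin^2\psi_k+O(\varepsilon^4).
\]
The $k$th summand of \eqref{eq:tilt} is therefore
\[
\sqrt3-\frac{13}{6}\,\varepsilon\cos\psi_k+\frac{11-30\cos^2\psi_k}{12\sqrt3}\,\varepsilon^2+O(\varepsilon^3).
\]
Hence $S=12\sqrt3-4\varepsilon^2/\sqrt3+O(\varepsilon^3)$, while $R_6$ has area $12\sqrt3$.
\end{proof}

\begin{corollary}[Steiner's Prism Conjecture]\label{cor:steiner}
The prism $R_n$ minimizes $S^3/V^2$ among convex polyhedra of its combinatorial type if and only if $n\le5$.
\end{corollary}

\begin{proof}
The prisms $R_3$ and $R_4$ are best among all convex polyhedra with five and six faces, respectively \cite{gmw,toth48}. Theorem~\ref{thm:main} gives $n=5$, and Proposition~\ref{prop:large} excludes $n\ge6$.
\end{proof}

\begin{remark}
The best polyhedron with eight faces is still unknown. Goldberg's candidate \cite{goldberg} has four pentagons and four quadrilaterals. Its corners are of two kinds, whereas Lemma~\ref{lem:corner} relies on all corners of $R_5$ being congruent.
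\end{remark}

\end{document}
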